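\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ss}{{\mathcal S}_\sigma}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\curl}{\nabla\times}
\newcommand{\eps}{\varepsilon}

\title{Whistler focusing and the critical spaces of the Hall-Magneto-hydrodynamics system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the critical Besov spaces in which the viscous resistive Hall-MHD equations are well-posed for small data. Danchin and Tan proved well-posedness when the velocity, the magnetic field and the current are small in $\dot B^{3/p-1}_{p,r}$, $p<\infty$, with $r=1$ or $p=2$. We first show that the problem is ill-posed for all other indices. The theorems of Kato in $L^3$ and of Koch and Tataru in $\BMO^{-1}$ also fail for this system, and for generic data every Leray--Hopf solution loses the critical bound at once. Then, we obtain global smooth solutions for magnetic fields of arbitrary amplitude $M$ whose $\BMO$ norm is small compared with $M^{-3/2}$, provided the energy and the velocity are small. The exponent $3/2$ is optimal for the propagation of smallness. Both results rest on the fact that the Hall term does no work, however strong the field.
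\end{abstract}

\section{Introduction}

We study the Cauchy problem for the Hall Magneto-Hydrodynamic (Hall-MHD) equations in scale-invariant spaces. The Hall effect separates the motion of the electrons, which carry the magnetic field, from that of the ions. Its best known consequence is the whistler, a dispersive wave whose speed is proportional both to its wave number and to the ambient field. Resistivity damps a whistler of wavelength $\ell$ in a time $\ell^2$, whatever the ambient field. In a field of strength $M$, the wave therefore travels about $M$ wavelengths before it disappears, and it has room to focus. Our purpose is to show that this effect decides in which critical spaces the equations are well-posed.

With unit physical constants and $J=\curl B$, the equations in $\R^3$ are
\begin{eqnarray}
&&\partial_t u+u\cdot\nabla u+\nabla P=J\times B+\Delta u,\qquad \nabla\cdot u=0,\label{eq:u}\\
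&&\partial_t B-\curl(u\times B)+\curl(J\times B)=\Delta B,\qquad \nabla\cdot B=0.\label{eq:B}
\end{eqnarray}
Acheritogaray, Degond, Frouvelle and Liu \cite{ADFL} constructed global weak solutions from the observation that the Hall term drops out of the energy balance, since $(J\times B)\cdot J=0$. They also isolated the Hall problem
\begin{equation}
\partial_t B+\curl(J\times B)=\Delta B,\qquad\nabla\cdot B=0. \label{eq:Hall}
\end{equation}
This problem is invariant under $B\mapsto B(\lambda x,\lambda^2t)$, so that $J$ scales like a Navier--Stokes velocity. Following Danchin and Tan \cite{DT1}, a space is called critical for Hall-MHD when it measures $u$, $B$ and $J$ in a critical Navier--Stokes norm, for instance
\begin{equation}
\|(u,B,J)\|_{\dot B^{3/p-1}_{p,r}}. \label{eq:crit}
\end{equation}

For the Navier--Stokes equations, small data give small global solutions in $\dot H^{1/2}$ \cite{FK}, in $L^3$ \cite{Kato}, in $\dot B^{3/p-1}_{p,r}$ for $p<\infty$ and any $r$ (see \cite{BCD}), and in $\BMO^{-1}$ \cite{KT}. Ill-posedness appears only at $p=\infty$ \cite{BP}. For Hall-MHD, the first small data results are in \cite{CDL,CL}. Danchin and Tan \cite{DT1} proved that data which are small in the norm (\ref{eq:crit}) generate a unique global solution, small in the same norm, in two cases:
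\begin{equation}
1\le p<\infty\ \mbox{ and }\ r=1,\qquad\mbox{or}\qquad p=2\ \mbox{ and }\ 1\le r\le\infty. \label{eq:DT}
\end{equation}
Related results can be found in \cite{DT2,LT,Wu}. In each of them, the critical norm either controls $\|B_0\|_{L^\infty}$ or is based on $L^2$. To our knowledge, it was not known whether this restriction is necessary, or whether the theorems of Kato and of Koch and Tataru have analogues.

We answer these questions. Let $\Ss$ be the space of real divergence-free Schwartz fields, write $\|\cdot\|_p$ for the norm of $L^p$, and set
$$ \|B\|_{X_{p,r}}=\|B\|_2+\|B\|_{\dot B^{3/p-1}_{p,r}}+\|B\|_{\dot B^{3/p}_{p,r}}. $$
For divergence-free fields, the last term is equivalent to $\|J\|_{\dot B^{3/p-1}_{p,r}}$. Classical and Leray--Hopf solutions are recalled in Section \ref{sec:stab}. Our main result is the following.

\begin{theorem}\label{th:ill}
Let $1\le p\le\infty$, $p\ne2$, and $1<r\le\infty$. Set $Y=\dot B^{0}_{\infty,\infty}$ if $p>2$ and $Y=\dot B^{3/p}_{p,\infty}$ if $p<2$. Fix $u_0\in\Ss$.

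{\rm (i)} For every $B^*\in\Ss$ and $\delta>0$, there are $B_0\in\Ss$ and $t_*\in(0,\delta)$ such that the classical solution of (\ref{eq:u}), (\ref{eq:B}) with data $(u_0,B_0)$ exists on $[0,t_*]$ and
$$ \|B_0-B^*\|_{X_{p,r}}<\delta,\qquad \|B(t_*)\|_Y>1/\delta. $$

{\rm (ii)} Let $Z$ be a Banach space of divergence-free fields, continuously embedded in $L^2$, in which $\Ss$ is dense, and such that $\|\cdot\|_Z\le C\|\cdot\|_{X_{p,r}}$ on $\Ss$. There is a dense $G_\delta$ set of $B_0\in Z$ for which no Leray--Hopf solution with data $(u_0,B_0)$ satisfies $B\in L^\infty(0,T;Y)$, for any $T>0$.

Both statements also hold for the Hall problem (\ref{eq:Hall}).
\end{theorem}

In all cases $\dot B^{3/p}_{p,r}\subset Y$. Moreover, $\dot B^0_{3,2}\subset L^3\subset\BMO^{-1}$. Thus (ii) applies to the closure of $\Ss$ in $X_{p,r}$, in $L^2\cap W^{1,3}$, or in $L^2\cap\BMO$. Taking $u_0=B^*=0$ in (i) and using \cite{DT1} for the converse, we obtain:

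\begin{corollary}\label{cor}
Let $1\le p<\infty$ and $1\le r\le\infty$. Smallness of the norm (\ref{eq:crit}) is propagated by Hall-MHD if and only if $r=1$ or $p=2$. Furthermore, there are data in $\Ss$, with $u_0=0$ and with $B_0$, $J_0$ arbitrarily small in $L^3$ and in $\BMO^{-1}$, whose current becomes arbitrarily large in $\dot B^{-1}_{\infty,\infty}$ in an arbitrarily short time.
\end{corollary}

The Koch--Tataru condition on $J_0$ amounts to the smallness of $B_0$ in $\BMO$. Our second result shows how it must be corrected by the amplitude of the field.

\begin{theorem}\label{th:global}
There are absolute constants $\eps_0$, $M_0$, $C>0$ with the following properties.

{\rm (i)} Let $M\ge1$, and let $u_0\in H^1$ and $B_0\in L^2$ be divergence-free, with $\|B_0\|_\infty\le M$ and
\begin{equation}
\eps:=M^{3/2}\|B_0\|_{\BMO}+M^3\big(\|u_0\|_{H^1}+\|B_0\|_2\big)\le\eps_0. \label{eq:eps}
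\end{equation}
Then (\ref{eq:u}), (\ref{eq:B}) has a global Leray--Hopf solution which is smooth for $t>0$ and satisfies
\begin{equation}
\|B(t)\|_\infty\le M+C\eps,\qquad \|B(t)\|_{\BMO}\le C\eps,\qquad t\ge0. \label{eq:bounds}
\end{equation}
If the data belong to $H^\infty=\bigcap_nH^n$, this solution is classical and is the only Leray--Hopf solution. For the Hall problem, the same holds with $\eps=M^{3/2}\|B_0\|_{\BMO}$.

{\rm (ii)} For $M\ge M_0$ and $0<K\le M^{1/8}$, there is $B_0\in\Ss$ with
$$ \|B_0\|_\infty\le CM,\qquad M^{3/2}\|B_0\|_{\BMO}+M^3\|B_0\|_2\le CK, $$
such that the classical solution of either system (with $u_0=0$) satisfies $\|B(t)\|_{\BMO}\ge K/C$ at some time.
\end{theorem}

Part (i) allows fields of any amplitude. It also allows small jumps across surfaces, which lie in none of the spaces $\dot B^{3/p}_{p,r}$ with $p<\infty$. Part (ii) shows that the factor $M^{3/2}$ is attained, both below and above the threshold.

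Both proofs use the cancellation of \cite{ADFL}. For Theorem \ref{th:ill}, we apply it to the difference between a solution and an explicit wave. The resulting stability estimate involves the current of the reference field but not its strength. We can therefore follow a whistler through an arbitrarily strong guide field, and such a field costs almost nothing in a critical space that is not contained in $L^\infty$. For Theorem \ref{th:global}, we localize the same cancellation at the distance that a whistler can travel.

Several ingredients are classical. The comparison of energies is the weak--strong argument, given for Hall-MHD by Dumas and Sueur \cite{DS}. The unboundedness of dispersive groups on $L^p$, $p\ne2$, goes back to H\"ormander \cite{Ho}, and focusing data underlie the dispersive blow-up of Bona and Saut \cite{BS}. Sums of dilates that are small in a critical norm were used by Bourgain and Li \cite{BL} to prove ill-posedness for the Euler equations. The case $M=1$ of Theorem \ref{th:global} is in the spirit of Koch and Lamm \cite{KL}. Earlier ill-posedness results for the Hall term include \cite{JO,YZ}, for zero or weak fractional resistivity, and \cite{Zhu}, for Sobolev spaces of low regularity.

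\begin{remark}
We do not construct a singularity at a positive time. The exponent $3/2$ is optimal for the estimate (\ref{eq:bounds}), and we do not know whether regularity can fail above the threshold. We also make no uniqueness claim for rough data in Theorem \ref{th:global}.
\end{remark}

In Section \ref{sec:waves}, we build the whistler packets and the guide fields. Section \ref{sec:stab} contains the stability estimate. Theorem \ref{th:ill} and part (ii) of Theorem \ref{th:global} are proved in Section \ref{sec:ill}, and part (i) of Theorem \ref{th:global} in Section \ref{sec:exist}. Section \ref{sec:conclu} concludes. The letter $C$ denotes constants which depend at most on $p$ and $r$, unless a subscript indicates otherwise.

\section{Derivation of the whistler packets and of the guide fields}
\label{sec:waves}

Let $M\ge1$. If $\nabla\cdot j=0$, then $\curl(j\times Me_3)=M\partial_3j$. Hence the linearization of (\ref{eq:Hall}) about the uniform field $Me_3$ is
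\begin{equation}
\partial_tw+M\partial_3\curl w=\Delta w. \label{eq:lin}
\end{equation}
On fields such that $\curl w=|D|w$, where $|D|=\sqrt{-\Delta}$, this is a scalar equation with dispersion relation $M\omega(\xi)$, where $\omega(\xi)=\xi_3|\xi|$. The Hessian of $\omega$ at $\pm e_3$ is $\pm\,{\rm diag}(1,1,2)$.

We fix a real even function $\hat f\in C_c^\infty(\{1/2<|\xi|<2\})$, with $\hat f(\pm e_3)=1$, supported so close to $\pm e_3$ that $\det\nabla^2\omega\neq0$ on its support. The field
$$ \phi=(|D|+\curl)\,\curl(fe_1) $$
belongs to $\Ss$ and satisfies $\curl\phi=|D|\phi$. It is not zero, since $\hat\phi(e_3)=e_1+ie_2$. Given $K>0$ and $t_0\in\{0,1\}$, we define
\begin{equation}
\hat w(\xi,t)=K\,e^{-(t-t_0)(|\xi|^2+iM\omega(\xi))}\,\hat\phi(\xi),\qquad 0\le t\le1. \label{eq:w}
\end{equation}
Since $\omega$ is odd, $w$ is real. It is a smooth function of $t$ with values in $\Ss$, and it solves (\ref{eq:lin}). The packet disperses if $t_0=0$ and focuses if $t_0=1$.

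\begin{lemma}\label{lem:disp}
For $0\le t\le1$, $0\le k\le3$ and $2\le p\le\infty$, we have
\begin{equation}
\|w(t)\|_2\ge K/C,\qquad \|\nabla^kw(t)\|_p\le CK\,(1+M|t-t_0|)^{-3(\frac12-\frac1p)}. \label{eq:disp}
\end{equation}
Moreover,
\begin{equation}
\int_0^1\Big(\|\nabla w\|_\infty^2+\big\|\curl((\curl w)\times w)\big\|_2\Big)\,dt\le\frac{CK^2}{M}. \label{eq:small}
\end{equation}
\end{lemma}

\begin{proof}
The $L^2$ bounds follow from Plancherel's identity. Next, $K^{-1}\partial^\alpha w(x,t)$ has the form $\int e^{i(x\cdot\xi-s\omega(\xi))}a(\xi)\,d\xi$ with $s=M(t-t_0)$. The amplitude $a$ is supported in ${\rm supp}\,\hat f$ and stays in a bounded subset of $C_c^\infty$. Since $\nabla^2\omega$ is non-degenerate there, stationary phase \cite[Ch.~VIII]{Stein} bounds this integral by $C(1+|s|)^{-3/2}$, uniformly in $x$. Interpolation gives (\ref{eq:disp}). Finally, the integrand in (\ref{eq:small}) is at most $C\|w\|_{W^{1,\infty}}\|w\|_{H^2}\le CK^2(1+M|t-t_0|)^{-3/2}$.
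\end{proof}

We now show that a strong guide field has a small critical norm when $r>1$. We write $\Delta_j$ for the homogeneous Littlewood--Paley blocks \cite{BCD}.

\begin{lemma}\label{lem:guide}
For $m\in\R^3$ and any integer $N\ge1$, there is $G_N\in\Ss$ such that, for all $1\le p,r\le\infty$,
$$ G_N(0)=m,\qquad \|G_N\|_\infty\le C|m|,\qquad \|G_N\|_{X_{p,r}}\le C|m|\,N^{\frac1r-1}. $$
\end{lemma}

\begin{proof}
Fix $\theta\in C_c^\infty$ equal to $1$ near the origin, and set
$$ g=\tfrac12\curl(\theta(x)\,m\times x),\qquad G_N(x)=\frac1N\sum_{k=1}^Ng(2^kx). $$
Since $g(0)=m$, the first two properties are clear. The sequence $a_j=2^{3j/p}\|\Delta_jg\|_p$ has $\ell^1$ norm at most $C|m|$. By scaling,
$$ 2^{3j/p}\|\Delta_jG_N\|_p\le\frac1N\sum_{k=1}^Na_{j-k}. $$
Young's inequality gives $\|G_N\|_{\dot B^{3/p}_{p,r}}\le C|m|N^{1/r-1}$. The norms of $g(2^k\cdot)$ in $L^2$ and in $\dot B^{3/p-1}_{p,1}$ are at most $C|m|2^{-k}$. Hence the two other terms of $\|G_N\|_{X_{p,r}}$ are at most $C|m|/N$.
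\end{proof}

\section{Stability result for the weak solutions of Hall-MHD}
\label{sec:stab}

We write $z=(u,B)$ and denote the $L^2$ scalar product by $\langle\cdot,\cdot\rangle$. For divergence-free $z^i=(u^i,B^i)$, with $J^i=\curl B^i$, we set
$$ b(z^1,z^2,z^3)=\int\Big[(u^1\cdot\nabla u^2)\cdot u^3-(J^2\times B^1)\cdot u^3-(u^2\times B^1)\cdot J^3+(J^2\times B^1)\cdot J^3\Big]dx. $$
This is well defined when all the arguments are in $H^1$ and one of the last two is in $H^3$. The cancellation of \cite{ADFL}, combined with the usual ones of MHD, reads
\begin{equation}
b(z^1,z^2,z^3)=-b(z^1,z^3,z^2). \label{eq:skew}
\end{equation}

A \emph{Leray--Hopf solution} on $[0,T]$ is a divergence-free $z\in L^2(0,T;H^1)$, weakly continuous from $[0,T]$ to $L^2$, such that
\begin{eqnarray}
&&\langle z,\zeta\rangle\Big|_0^t=\int_0^t\Big[\langle z,\partial_t\zeta\rangle-\langle\nabla z,\nabla\zeta\rangle-b(z,z,\zeta)\Big]ds,\label{eq:weak}\\
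&&\|z(t)\|_2^2+2\int_0^t\|\nabla z\|_2^2\,ds\le\|z(0)\|_2^2,\label{eq:energy}
\end{eqnarray}
for all $t\le T$ and all divergence-free $\zeta\in C^1([0,T];H^3)$.

We use two results of Chae, Degond and Liu \cite{CDL}. Divergence-free data in $L^2$ generate at least one global Leray--Hopf solution. Divergence-free data in $H^\infty$ generate a unique \emph{classical solution} $z\in C^\infty([0,T^*);H^\infty)$, and $\|z(t)\|_{H^3}$ is unbounded if $T^*<\infty$. Classical solutions satisfy (\ref{eq:energy}) with equality and, for every integer $n\ge1$,
\begin{equation}
\frac d{dt}\|z\|_{H^n}^2+\|\nabla z\|_{H^n}^2\le C_n\big(\|z\|_\infty^2+\|\nabla B\|_\infty^2\big)\|z\|_{H^n}^2. \label{eq:Hn}
\end{equation}
Indeed, the MHD terms are first derivatives of components of $z\otimes z$, and $\|z\otimes z\|_{H^n}\le C_n\|z\|_\infty\|z\|_{H^n}$. For $|\alpha|\le n$, the Hall term contributes only through $\partial^\alpha(J\times B)-\partial^\alpha J\times B$, whose $L^2$ norm is at most $C_n\|\nabla B\|_\infty\|B\|_{H^n}$.

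These definitions and results, and all the arguments below, apply to the Hall problem after deleting the velocity and its equation.

\begin{lemma}\label{lem:stab}
Let $\zeta=(\tilde u,\tilde B)\in C^1([0,T];H^3)$ be divergence-free, with $\tilde J=\curl\tilde B$. Define its residual $R=(R_1,R_2)$ by
\begin{eqnarray*}
R_1&=&\partial_t\tilde u+\tilde u\cdot\nabla\tilde u-\tilde J\times\tilde B-\Delta\tilde u,\\
R_2&=&\partial_t\tilde B-\curl(\tilde u\times\tilde B)+\curl(\tilde J\times\tilde B)-\Delta\tilde B.
\end{eqnarray*}
For every Leray--Hopf solution $z$ on $[0,T]$, the difference $d=z-\zeta$ satisfies
$$ \sup_{t\le T}\|d(t)\|_2\le\Big(\|d(0)\|_2+\int_0^T\|R\|_2\,dt\Big)\exp\Big(C\int_0^T\big(1+\|\tilde u\|_\infty^2+\|\tilde J\|_\infty^2\big)dt\Big). $$
\end{lemma}

\begin{proof}
For any divergence-free $y\in H^1$, we have
$$ \langle\partial_t\zeta,y\rangle+\langle\nabla\zeta,\nabla y\rangle+b(\zeta,\zeta,y)=\langle R,y\rangle. $$
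We expand $\|z-\zeta\|_2^2$ and use this identity with $y=\zeta$ and $y=z$, together with (\ref{eq:weak}) and (\ref{eq:energy}). We get
$$ \frac12\|d(t)\|_2^2+\int_0^t\|\nabla d\|_2^2\,ds\le\frac12\|d(0)\|_2^2+\int_0^t\Big[b(z,z,\zeta)+b(\zeta,\zeta,z)-\langle R,d\rangle\Big]ds. $$
By (\ref{eq:skew}),
$$ b(z,z,\zeta)+b(\zeta,\zeta,z)=b(d,z,\zeta)=b(d,d,\zeta). $$
The last expression contains $\tilde u$ and $\tilde J$, but not $\tilde B$ itself. More precisely,
$$ |b(d,d,\zeta)|\le C\big(\|\tilde u\|_\infty+\|\tilde J\|_\infty\big)\|d\|_2\|\nabla d\|_2+\|\tilde J\|_\infty\|d\|_2^2\le\|\nabla d\|_2^2+a\|d\|_2^2, $$
with $a=C(1+\|\tilde u\|_\infty^2+\|\tilde J\|_\infty^2)$. Therefore $\|d(t)\|_2^2\le\Phi(t)$, where, for any $\eta>0$,
$$ \Phi(t)=\eta+\|d(0)\|_2^2+2\int_0^t\big(a\|d\|_2^2+\|R\|_2\|d\|_2\big)ds. $$
Since $(\sqrt\Phi)'\le a\sqrt\Phi+\|R\|_2$, we conclude by Gronwall's lemma and let $\eta\to0$.
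\end{proof}

\section{Ill-posedness result in critical spaces}
\label{sec:ill}

We place the packet (\ref{eq:w}) at a small scale $\ell$ on top of a fixed smooth field. We set
$$ w_\ell(x,t)=w(x/\ell,t/\ell^2),\qquad 0\le t\le\ell^2, $$
which still solves (\ref{eq:lin}). The limit $\ell\to0$ is always taken last. The symbols $O$ and $o$ refer to this limit and may depend on all the other parameters.

\begin{proposition}\label{prop}
There are absolute constants $M_0$ and $C$ with the following property. Let $M\ge M_0$, $0<K\le M^{1/8}$ and $t_0\in\{0,1\}$. Let $u_0,\bar B\in\Ss$ with $\bar B(0)=Me_3$, and put $B_0^\ell=\bar B+w_\ell(\cdot,0)$. For all sufficiently small $\ell$:

{\rm (a)} If $\|B_0-B_0^\ell\|_2\le\ell^{3/2}K^2/M$, then every Leray--Hopf solution with data $(u_0,B_0)$ satisfies
\begin{equation}
\|B(\ell^2)\|_{\dot B^{3/q}_{q,\infty}}\ge\frac{K^2}{C\,\|w(1)\|_{q'}},\qquad 1\le q\le\infty,\quad \frac1q+\frac1{q'}=1. \label{eq:lower}
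\end{equation}

{\rm (b)} The classical solution with data $(u_0,B_0^\ell)$ exists on $[0,\ell^2]$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:stab} on $[0,\ell^2]$ with $\tilde u=u_0$ and $\tilde B=\bar B+w_\ell$. Let $j_\ell=\curl w_\ell$. Since $\|\tilde B\|_\infty=O(1)$ and $\|j_\ell\|_2=O(\ell^{1/2})$, we have $\|R_1\|_2=O(1)$. Because $w_\ell$ solves (\ref{eq:lin}) and $\bar B(0)=Me_3$,
\begin{eqnarray*}
R_2&=&\curl(j_\ell\times w_\ell)+\curl\Big[j_\ell\times(\bar B-\bar B(0))+(\curl\bar B-u_0)\times w_\ell\Big]\\
&&+\ \curl\big[(\curl\bar B-u_0)\times\bar B\big]-\Delta\bar B.
\end{eqnarray*}
The second line does not depend on $\ell$. The second term of the first line is bounded pointwise by
$$ O(1)\big(|x|\,|\nabla^2w_\ell|+|\nabla w_\ell|+|w_\ell|\big), $$
so that its $L^2$ norm is $O(\ell^{1/2})$. For the first term, we rescale and use (\ref{eq:small}). We obtain
\begin{equation}
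\int_0^{\ell^2}\|R\|_2\,dt\le C\ell^{3/2}\frac{K^2}M+O(\ell^2),\qquad
\int_0^{\ell^2}\big(1+\|\zeta\|_\infty^2+\|\nabla\tilde B\|_\infty^2\big)dt\le C\frac{K^2}M+O(\ell^2). \label{eq:res}
\end{equation}
Since $K^2\le M$, Lemma \ref{lem:stab} gives, for small $\ell$ and under the hypothesis of (a),
\begin{equation}
\|d(t)\|_2\le C\ell^{3/2}\frac{K^2}M,\qquad 0\le t\le\ell^2. \label{eq:close}
\end{equation}

To prove (a), we test $B(\ell^2)$ against $\psi_\ell(x)=\ell^{-3}w(x/\ell,1)$. We have $\langle w_\ell(\ell^2),\psi_\ell\rangle=\|w(1)\|_2^2$. Since $w(1)$ has zero mean, $\langle\bar B,\psi_\ell\rangle\to0$. By (\ref{eq:disp}), $\|\psi_\ell\|_2\le CK\ell^{-3/2}$. Hence (\ref{eq:close}) yields
$$ \langle B(\ell^2),\psi_\ell\rangle\ge\|w(1)\|_2^2-C\frac{K^3}M-o(1)\ge\frac{K^2}{C}, $$
if $M_0$ is large, because $K/M\le M^{-7/8}$. On the other hand, $\hat\psi_\ell$ is supported in $\{1/2\le\ell|\xi|\le2\}$, which meets a bounded number of dyadic blocks. Therefore
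$$ |\langle B(\ell^2),\psi_\ell\rangle|\le C\ell^{3/q}\|B(\ell^2)\|_{\dot B^{3/q}_{q,\infty}}\|\psi_\ell\|_{q'}=C\|B(\ell^2)\|_{\dot B^{3/q}_{q,\infty}}\|w(1)\|_{q'}. $$
This proves (\ref{eq:lower}).

We turn to (b). By (\ref{eq:disp}), there is an absolute constant $C_1$ such that, for small $\ell$,
$$ \sup_{t\le\ell^2}\|\zeta(t)\|_{H^3}\le\Lambda:=C_1K\ell^{-3/2}. $$
Let $z$ be the classical solution. Suppose that $\|z\|_{H^3}\le2\Lambda$ on some interval $[0,T]$, with $T\le\ell^2$ and $T<T^*$. Then (\ref{eq:close}) holds on $[0,T]$, and the Gagliardo--Nirenberg inequalities give
$$ \|d\|_\infty\le C\|d\|_2^{1/2}\|d\|_{H^3}^{1/2}=O(1),\qquad
\|\nabla d\|_\infty\le C\|d\|_2^{1/6}\|d\|_{H^3}^{5/6}\le\frac C\ell\Big(\frac{K^7}M\Big)^{1/6}. $$
Together with (\ref{eq:res}) and $K\le M^{1/8}$, this implies
$$ \int_0^T\big(\|z\|_\infty^2+\|\nabla B\|_\infty^2\big)dt\le CM^{-1/24}+O(\ell^2). $$
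If $M_0$ is large and $\ell$ is small, (\ref{eq:Hn}) then gives $\|z\|_{H^3}\le\frac32\Lambda$ on $[0,T]$. By continuity, this bound holds on $[0,\ell^2]\cap[0,T^*)$. Hence $T^*>\ell^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ill}]
Let $\sigma=3|\frac12-\frac1p|$, so that $0<\sigma\le\frac32$. The frequency localization of $w_\ell$ and scaling give
\begin{equation}
\|w_\ell(0)\|_{X_{p,r}}\le C\|w(0)\|_p+O(\ell). \label{eq:data}
\end{equation}

If $p>2$, we use the focusing packet, with $t_0=1$, $K=M^{\sigma/12}$ and $q=\infty$. Then $w(1)=K\phi$ and, by (\ref{eq:disp}),
$$ \|w(0)\|_p\le CM^{-11\sigma/12},\qquad \frac{K^2}{\|w(1)\|_1}\ge\frac{M^{\sigma/12}}C. $$
If $p<2$, we use the dispersing packet, with $t_0=0$, $K=M^{-\sigma/2}$ and $q=p$. Then $w(0)=K\phi$ and, by (\ref{eq:disp}) with the exponent $p'$,
$$ \|w(0)\|_p\le CM^{-\sigma/2},\qquad \frac{K^2}{\|w(1)\|_{p'}}\ge\frac{M^{\sigma/2}}C. $$
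In both cases $K\le M^{1/8}$ and $Y=\dot B^{3/q}_{q,\infty}$.

We now choose the parameters in the following order. First, we take $M\ge M_0$ so large that the first term in the right-hand side of (\ref{eq:data}) is less than $\delta/3$ and that the right-hand side of (\ref{eq:lower}) exceeds $1/\delta$. Next, we apply Lemma \ref{lem:guide} with $m=Me_3-B^*(0)$. Since $r>1$, we can take $N$ such that $\|G_N\|_{X_{p,r}}<\delta/3$, and we put $\bar B=B^*+G_N$. Finally, we take $\ell$ so small that Proposition \ref{prop} applies, that $\ell^2<\delta$, and that the term $O(\ell)$ in (\ref{eq:data}) is less than $\delta/3$. Then (i) holds with $B_0=B_0^\ell$ and $t_*=\ell^2$.

To prove (ii), consider the set of $B_0\in Z$ for which there is $t\in(0,1/n)$ such that $\|B(t)\|_Y>n$ for every Leray--Hopf solution with data $(u_0,B_0)$. Let ${\mathcal O}_n$ be its interior in $Z$. Part (a) of Proposition \ref{prop} holds on an $L^2$ neighborhood of $B_0^\ell$. Thus the field constructed above belongs to ${\mathcal O}_n$ as soon as $\delta<1/n$, and it lies within $C\delta$ of $B^*$ in $Z$. Hence ${\mathcal O}_n$ is dense, and so is $\bigcap_n{\mathcal O}_n$ by Baire's theorem.

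For $B_0$ in this intersection, every Leray--Hopf solution satisfies $\limsup_{t\to0}\|B(t)\|_Y=\infty$. The norm of $Y$ is lower semicontinuous for weak $L^2$ convergence, and $B$ is weakly continuous. So an essential bound on $(0,T)$ would hold at every time of $(0,T)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global} {\rm (ii)}]
We take $t_0=1$, $u_0=0$ and $\bar B=G_N$, with $m=Me_3$. The norm of $X_{3,2}$ controls those of $L^2$ and $\BMO$, so $\bar B$ tends to zero in both spaces as $N\to\infty$, while $\|\bar B\|_\infty\le CM$. Moreover,
$$ \|w_\ell(0)\|_{\BMO}\le2\|w(0)\|_\infty\le CKM^{-3/2},\qquad \|w_\ell(0)\|_2=O(\ell^{3/2}). $$
Taking $N$ large and then $\ell$ small, we see that $B_0^\ell$ satisfies the required bounds. Since $\BMO\subset\dot B^0_{\infty,\infty}$, Proposition \ref{prop} with $q=\infty$ gives $\|B(\ell^2)\|_{\BMO}\ge K/C$.
\end{proof}

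\begin{remark}
When $p>2$ and $u_0=B^*=0$, the guide field can be taken small in $H^{3/2}$, and the packet is small in $L^2\cap L^\infty$. Each of them alone generates a small global solution, by \cite{DT1} and by Theorem \ref{th:global} respectively. The inflation is due to their interaction.
\end{remark}

\section{Existence result for bounded magnetic fields of small oscillation}
\label{sec:exist}

The proof of Theorem \ref{th:global} (i) rests on weighted energy estimates. After localization, the Hall term leaves only a flux proportional to $|B|$. A weight which varies over the distance $M$ absorbs this flux. The exponent $3/2$ comes from the volume $M^3$ seen by such a weight.

\begin{lemma}\label{lem:weight}
Let $M\ge1$, and let $\chi$ be smooth, with $0<\chi\le1$ and $|\nabla\chi|\le\chi/M$. Let $u$ and $B$ be smooth functions of time with values in $H^\infty$, which satisfy (\ref{eq:B}) and $|B|\le2M$. For $m\in\R^3$, set
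$$ y_0=\int\chi|B-m|^2dx,\qquad y_k=\int\chi|\nabla^kB|^2dx\quad(k\ge1). $$

{\rm (a)} If $\chi$ is integrable, then $y_0'+y_1\le Cy_0+CM^2\int\chi|u|^2dx$.

{\rm (b)} If $\|\nabla B\|_{L^6(Q)}+\|u\|_{L^6(Q)}\le A$ for every unit cube $Q$, then
\begin{equation}
y_k'+\tfrac12y_{k+1}\le C_A(y_k+h),\qquad k=1,2,\qquad\mbox{where } h=M^2\|\nabla u\|_{H^1}^2. \label{eq:yk}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $v$ solves
$$ \partial_tv-\Delta v+\curl((\curl v)\times B)=\curl F. $$
We multiply by $\chi v$ and integrate. Since $\curl(\chi v)=\chi\curl v+\nabla\chi\times v$ and $((\curl v)\times B)\cdot\curl v=0$, we find
\begin{eqnarray*}
\frac12\frac d{dt}\int\chi|v|^2+\int\chi|\nabla v|^2&=&-\int(\nabla\chi\cdot\nabla v)\cdot v-\int((\curl v)\times B)\cdot(\nabla\chi\times v)\\
&&+\int F\cdot(\chi\curl v+\nabla\chi\times v).
\end{eqnarray*}
We have $(1+|B|)|\nabla\chi|\le3\chi$. So Young's inequality gives, with a constant independent of $M$,
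\begin{equation}
\frac d{dt}\int\chi|v|^2+\int\chi|\nabla v|^2\le C\int\chi\big(|v|^2+|F|^2\big). \label{eq:loc}
\end{equation}
The choice $v=B-m$, $F=u\times B$ proves (a).

For (b), we take $v=\partial^\alpha B$, with $|\alpha|=k$, and
$$ F=\partial^\alpha(u\times B)-\big[\partial^\alpha(J\times B)-\partial^\alpha J\times B\big]. $$
For $k=1,2$, Leibniz's rule gives
$$ |F|\le C\big(|\nabla B|+|u|\big)|\nabla^kB|+CM|\nabla^ku|+C|\nabla B||\nabla u|. $$
If $\|a\|_{L^6(Q)}\le A$ and $\eta>0$, the H\"older and Sobolev inequalities yield
$$ \|ag\|_{L^2(Q)}^2\le A^2\|g\|_{L^3(Q)}^2\le\eta\|\nabla g\|_{L^2(Q)}^2+C_{A,\eta}\|g\|_{L^2(Q)}^2. $$
We apply this with $g=\nabla^kB$ and with $g=\nabla u$. On each unit cube, the maximum and the minimum of $\chi$ have a bounded ratio. Summing over a tiling of $\R^3$, we obtain
$$ \int\chi|F|^2\le C\eta\,y_{k+1}+C_{A,\eta}(y_k+h). $$
We insert this in (\ref{eq:loc}), sum over $\alpha$, and take $\eta$ small.
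\end{proof}

We shall use (\ref{eq:yk}) through the following consequence. If it holds on an interval starting at $t_1$, and if $\tau=t-t_1$, then $\Theta=\tau y_1+\frac14\tau^2y_2$ satisfies
\begin{equation}
\Theta'+\tfrac18\tau^2y_3\le y_1+C_A\big(\Theta+(\tau+\tau^2)h\big),\qquad \Theta(t_1)=0. \label{eq:Theta}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:global} {\rm (i)}]
We first take data in $H^\infty$, and consider the classical solution on $[0,T^*)$. Let $\lambda(t)=\min(1,\sqrt t)$ for Hall-MHD, and $\lambda(t)=\sqrt t$ for the Hall problem, in which $u=0$. Denoting balls by ${\mathcal B}(x,\lambda)$, we set
$$ {\mathcal N}(t)=\lambda(t)^{1/2}\sup_x\|\nabla B(t)\|_{L^6({\mathcal B}(x,\lambda(t)))}. $$
This function is continuous and vanishes at $t=0$. Suppose that, on an interval $[0,T]$ with $T<T^*$,
\begin{equation}
\|B(t)\|_\infty\le2M,\qquad{\mathcal N}(t)\le1,\qquad\|\nabla u(t)\|_2\le1. \label{eq:boot}
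\end{equation}
This is true for small $T$. We show that these bounds improve when $\eps_0$ is small.

\medskip\noindent
{\em 1. The velocity.} We multiply (\ref{eq:u}) by $-\Delta u$ and use (\ref{eq:boot}):
$$ \frac d{dt}\|\nabla u\|_2^2+\|\nabla^2u\|_2^2\le C\|\nabla u\|_2^6+C\|J\times B\|_2^2\le CM^2\|\nabla z\|_2^2. $$
By (\ref{eq:energy}) and (\ref{eq:eps}), we deduce that
\begin{equation}
\sup_{t\le T}\|\nabla u(t)\|_2^2+\int_0^T\|\nabla u\|_{H^1}^2\,dt\le C\eps^2M^{-4}. \label{eq:vel}
\end{equation}

\medskip\noindent
{\em 2. The local energy.} We consider two kinds of pairs $(t_1,\lambda)$. In the first, $t_1=0$ and $\lambda>0$, with the restriction $\lambda\le1$ for Hall-MHD. The second is used only for Hall-MHD, and consists of $0<t_1<T$ and $\lambda=1$. We define
$$ B^\lambda(x,s)=B(\lambda x,t_1+\lambda^2s),\qquad u^\lambda(x,s)=\lambda u(\lambda x,t_1+\lambda^2s), $$
for $0\le s\le s_1=\min(1,(T-t_1)/\lambda^2)$. These functions satisfy (\ref{eq:B}). By scaling, (\ref{eq:vel}) gives
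\begin{equation}
\|u^\lambda(s)\|_6\le C,\qquad M^4\int_0^{s_1}\|\nabla u^\lambda\|_{H^1}^2\,ds\le C\eps^2. \label{eq:vel2}
\end{equation}

Fix $x_0\in\R^3$ and take
$$ \chi(x)=\exp\Big(-\sqrt{1+|x-x_0|^2/M^2}\,\Big). $$
We now let $y_k$ refer to $B^\lambda$. In the first case, let $m$ be the mean of $B^\lambda(0)$ on ${\mathcal B}(x_0,M)$. By the John--Nirenberg inequality and the scale invariance of $\BMO$,
$$ y_0(0)\le CM^3\|B_0\|_{\BMO}^2\le C\eps^2. $$
In the second case, let $m=0$, so that $y_0(0)\le\|z(0)\|_2^2\le\eps^2$. In both cases $|m|\le M$. Moreover,
$$ \int\chi|u^\lambda|^2dx\le\|\chi\|_{3/2}\|u^\lambda\|_6^2\le CM^2\|\nabla u^\lambda\|_2^2. $$
Lemma \ref{lem:weight} (a), the bound (\ref{eq:vel2}) and Gronwall's lemma give
\begin{equation}
\sup_{s\le s_1}y_0(s)+\int_0^{s_1}y_1\,ds\le C\eps^2. \label{eq:y0}
\end{equation}

\medskip\noindent
{\em 3. Improvement of the bounds.} Given $0<t\le T$, we choose $\lambda=\lambda(t)$ and $t_1=t-\lambda^2$. This pair is of one of the two kinds above, and $s_1=1$. For $s\in[1/2,1]$, we have $\lambda/\sqrt2\le\lambda(t_1+\lambda^2s)\le\lambda$. So the bound ${\mathcal N}\le1$ implies $\|\nabla B^\lambda(s)\|_{L^6(Q)}\le C$ for every unit cube $Q$. Thus Lemma \ref{lem:weight} (b) applies on $[1/2,1]$ with an absolute constant $A$. Using (\ref{eq:Theta}), (\ref{eq:vel2}) and (\ref{eq:y0}), we get
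$$ y_0(1)+y_1(1)+y_2(1)\le C\eps^2. $$
Since $\chi\ge1/C$ on ${\mathcal B}(x_0,1)$, the Sobolev inequality yields
$$ |B^\lambda(x_0,1)-m|+\|\nabla B^\lambda(1)\|_{L^6({\mathcal B}(x_0,1))}\le C\eps. $$
The point $x_0$ is arbitrary. Returning to the original variables and recalling (\ref{eq:vel}), we have proved that
\begin{equation}
\|B(t)\|_\infty\le M+C\eps,\qquad{\mathcal N}(t)\le C\eps,\qquad\|\nabla u(t)\|_2\le C\eps. \label{eq:improved}
\end{equation}
If $C\eps_0<1$, this strictly improves (\ref{eq:boot}). By continuity, (\ref{eq:vel})--(\ref{eq:improved}) hold for every $T<T^*$.

\medskip\noindent
{\em 4. Global regularity.} Let $0<t_1<t_2\le T^*$, with $t_2$ finite. On $[t_1,t_2)$, the bounds (\ref{eq:improved}) allow us to apply Lemma \ref{lem:weight} (b) in the original variables, with $\chi\equiv1$ and with $A$ depending only on $t_1$. The function $y_1$ is integrable by (\ref{eq:energy}), and $h$ is integrable by (\ref{eq:vel}). Hence (\ref{eq:Theta}) bounds $\nabla B$ in $L^2(t_1',t_2;H^2)$ for every $t_1'\in(t_1,t_2)$. By the Sobolev inequality and (\ref{eq:vel}), the coefficient $\|z\|_\infty^2+\|\nabla B\|_\infty^2$ in (\ref{eq:Hn}) is then integrable on $(t_1',t_2)$. It follows that $T^*=\infty$.

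We also multiply (\ref{eq:Hn}) by time cut-offs and argue by induction on $n$, starting from (\ref{eq:energy}). This bounds $z$ in $H^n$ on each compact subinterval of $(0,\infty)$, in terms of $n$, $M$, $\|z(0)\|_2$ and the subinterval only.

\medskip\noindent
{\em 5. The $\BMO$ bound.} We estimate the mean oscillation of $B(t)$ on a ball of radius $\lambda$. If $\lambda\le\lambda(t)$, it is at most $C{\mathcal N}(t)\le C\eps$ by Poincar\'e's inequality. If $\lambda>\lambda(t)$, with $\lambda\le1$ in the case of Hall-MHD, then $t<\lambda^2$. We use (\ref{eq:y0}) for the pair $(0,\lambda)$ at the time $s=t/\lambda^2$, and obtain the bound $C\eps$. Finally, for Hall-MHD and $\lambda>1$, the mean oscillation is at most $C\|B(t)\|_2\le C\eps$. This proves (\ref{eq:bounds}). Uniqueness among Leray--Hopf solutions follows from Lemma \ref{lem:stab}, with $\zeta$ equal to the classical solution.

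\medskip\noindent
{\em 6. General data.} We mollify the data, which increases neither $\|B_0\|_\infty$ nor $\eps$. The corresponding solutions are bounded in the energy space, and their time derivatives are bounded in $L^2(0,T;H^{-3})$. As in \cite{ADFL}, the Aubin--Lions lemma provides a subsequence which converges strongly in $L^2_{\rm loc}$ to a Leray--Hopf solution. The bounds (\ref{eq:bounds}) and those of step 4 pass to the limit. In particular, the limit is smooth for $t>0$.
\end{proof}

\section{Conclusion}
\label{sec:conclu}

The current of a Hall plasma has the scaling of a Navier--Stokes velocity, but it does not have the same critical spaces. A critical norm which does not control the amplitude of the field lets in strong guide fields. These make the whistler flow act before resistivity does, and among the Lebesgue spaces this flow is bounded only on $L^2$. This is why the two ranges (\ref{eq:DT}) are the only ones in which smallness is propagated. When the amplitude $M$ is taken into account, the largest amplification of small oscillations is of order $M^{3/2}$, and the energy neutrality of the Hall term gives global regularity below the corresponding threshold. It remains to decide whether Theorem \ref{th:global} extends to velocities which are small only in $\BMO^{-1}$, whether its solutions are unique for rough data, and whether focusing can produce a singularity at a positive time.

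\begin{thebibliography}{99}
\small

\bibitem{ADFL} M. Acheritogaray, P. Degond, A. Frouvelle, J.-G. Liu, Kinetic formulation and global existence for the Hall-Magneto-hydrodynamics system, Kinet. Relat. Models 4 (2011), 901--918.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, Fourier Analysis and Nonlinear Partial Differential Equations, Springer, 2011.

\bibitem{BS} J. L. Bona, J.-C. Saut, Dispersive blow-up II. Schr\"odinger-type equations, optical and oceanic rogue waves, Chin. Ann. Math. Ser. B 31 (2010), 793--818.

\bibitem{BL} J. Bourgain, D. Li, Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces, Invent. Math. 201 (2015), 97--157.

\bibitem{BP} J. Bourgain, N. Pavlovi\'c, Ill-posedness of the Navier--Stokes equations in a critical space in 3D, J. Funct. Anal. 255 (2008), 2233--2247.

\bibitem{CDL} D. Chae, P. Degond, J.-G. Liu, Well-posedness for Hall-magnetohydrodynamics, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 555--565.

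\bibitem{CL} D. Chae, J. Lee, On the blow-up criterion and small data global existence for the Hall-magnetohydrodynamics, J. Differential Equations 256 (2014), 3835--3858.

\bibitem{DT1} R. Danchin, J. Tan, On the well-posedness of the Hall-magnetohydrodynamics system in critical spaces, Comm. Partial Differential Equations 46 (2021), 31--65.

\bibitem{DT2} R. Danchin, J. Tan, The global solvability of the Hall-magnetohydrodynamics system in critical Sobolev spaces, Commun. Contemp. Math. 24 (2022), 2150099.

\bibitem{DS} E. Dumas, F. Sueur, On the weak solutions to the Maxwell--Landau--Lifshitz equations and to the Hall-magneto-hydrodynamic equations, Comm. Math. Phys. 330 (2014), 1179--1225.

\bibitem{FK} H. Fujita, T. Kato, On the Navier--Stokes initial value problem I, Arch. Rational Mech. Anal. 16 (1964), 269--315.

\bibitem{Ho} L. H\"ormander, Estimates for translation invariant operators in $L^p$ spaces, Acta Math. 104 (1960), 93--140.

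\bibitem{JO} I.-J. Jeong, S.-J. Oh, On the Cauchy problem for the Hall and electron magnetohydrodynamic equations without resistivity I: illposedness near degenerate stationary solutions, Ann. PDE 8 (2022), 15.

\bibitem{Kato} T. Kato, Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions, Math. Z. 187 (1984), 471--480.

\bibitem{KL} H. Koch, T. Lamm, Geometric flows with rough initial data, Asian J. Math. 16 (2012), 209--235.

\bibitem{KT} H. Koch, D. Tataru, Well-posedness for the Navier--Stokes equations, Adv. Math. 157 (2001), 22--35.

\bibitem{LT} L. Liu, J. Tan, Global well-posedness for the Hall-magnetohydrodynamics system in larger critical Besov spaces, J. Differential Equations 274 (2021), 382--413.

\bibitem{Stein} E. M. Stein, Harmonic Analysis, Princeton University Press, 1993.

\bibitem{Wu} C. Wu, Existence, uniqueness, and smoothing for generalized EMHD, arXiv:2603.15986.

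\bibitem{YZ} X. Yang, H. Zhu, Half strong ill-posedness of $2\frac12$D electron magnetohydrodynamics with fractional resistivity, arXiv:2603.20477.

\bibitem{Zhu} H. Zhu, Low regularity norm inflation of axisymmetric Hall magnetohydrodynamics in Sobolev space, arXiv:2608.06730.

\end{thebibliography}

\end{document}
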